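# Capture by an inscribed rectangle and a sharp threshold for exponential energy growth in a time-dependent ellipse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the billiard in an exact ellipse whose semi-axes vary periodically in time, and determine when the energy can grow exponentially. The answer depends only on the smallest and largest values $e_-$ and $e_+$ of the eccentricity, through an explicit function $T$ built from a complete elliptic integral. If $e_+\le T(e_-)$, the energy of every trajectory is bounded by a power of time. If $e_+>T(e_-)$, and a mild condition holds which is automatic for harmonic driving, there is a trajectory whose energy grows exponentially. In both cases almost every trajectory obeys a polynomial bound. The proof rests on a positivity identity for Jacobi functions, which excludes capture into every resonance except those of the axes and of the inscribed rectangle with sides parallel to the axes. The accelerating trajectory alternates between this rectangle and the major axis.

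## 1 Introduction and main results

A billiard with a periodically moving boundary is a basic model of Fermi acceleration, the unbounded growth of the energy of a particle through elastic collisions [9]. In one dimension a sufficiently smooth motion of the wall cannot accelerate the particle [21]. In the plane the outcome depends on the frozen billiard. Loskutov, Ryabov and Akinshin [18] conjectured that chaos in the frozen billiard is enough for acceleration. Gelfreich and Turaev [11] used a horseshoe to construct trajectories with exponentially growing energy, and faster growth is impossible [10]. At the other extreme, the energy in a pulsating circle is bounded [13].

The ellipse lies between these cases, since it is integrable but has a separatrix. Early simulations found no acceleration [14]. Longer ones by Lenz and collaborators [16, 17] found a slow, power-law growth of the mean speed. Itin and Neishtadt [12] studied scattering on resonances and capture into resonance in a slowly deforming and rotating ellipse.

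The closest rigorous work is that of Dettmann, Fain and Turaev [7]. They proved Fermi acceleration for a time-dependent ellipse with an added quartic deformation of size $\delta\ne0$, using the inner and scattering maps of the invariant cylinder formed by motions along the major axis. Their construction degenerates at $\delta=0$. They also ask about the measure of the set of accelerating trajectories.

In this paper the boundary is the exact ellipse
$$\frac{x^2}{a^2(t)}+\frac{y^2}{b^2(t)}=1,\tag{1.1}$$
where $a>b>0$ are $C^\infty$ functions of period $1$. Let $e(t)=\sqrt{1-b^2/a^2}$ be the eccentricity, and let $e_-$ and $e_+$ be its minimum and maximum. We assume throughout that a period splits into finitely many intervals on which $e$ is monotone. This holds for all analytic $a$ and $b$. A trajectory is understood to be defined for all $t\ge0$, with finitely many collisions in bounded time, all transversal. Its kinetic energy is $\mathcal E(t)$.

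Define
$$T(e)=\frac{2E(k)}{E(k)+2-e^2},\qquad k^2=e^2(2-e^2),\tag{1.2}$$
where $E(k)$ is the complete elliptic integral of the second kind. The function $T$ increases from $2\pi/(\pi+4)\approx0.880$ to $1$, and $T(e)>e$.

**Theorem 1.1.** *Suppose that in each period $e(t)$ has finitely many critical points and attains its minimum only once. If $e_+>T(e_-)$, then there are a trajectory and a constant $c>0$ such that $\mathcal E(t)\ge c\exp(ct)$ for all $t\ge0$.*

**Theorem 1.2.** *There is an absolute constant $N$ with the following property. If $e_+\le T(e_-)$, then every trajectory satisfies*
$$\mathcal E(t)\le C\,(1+\mathcal E(0)+t^N),$$
*where $C$ depends only on $a$ and $b$.*

**Theorem 1.3.** *Whatever the values of $e_\pm$, the initial conditions of trajectories with $\limsup_{t\to\infty}t^{-N}\mathcal E(t)=\infty$ form a set of Lebesgue measure zero.*

If each semi-axis is a constant plus a first harmonic, then $\dot ab-a\dot b$ is a trigonometric polynomial of degree one. Hence $e$ is constant or has exactly two critical points per period. For such driving, *exponential acceleration occurs if and only if $e_+>T(e_-)$.*

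The example $a=5+\sin2\pi t$, $b=2-\cos2\pi t$ of [7] is above the threshold, because $e_-\le0.8$, $e_+>0.979$ and $T(0.8)\approx0.907$. For the driving $a=2+C\sin\omega t$, $b=1+C\sin\omega t$ of [16], numerical evaluation of (1.2) puts the critical amplitude close to $C=0.3$. Theorem 1.3 is consistent with the absence of exponential growth from the simulations.

We are not aware of a published proof of Fermi acceleration in an exact ellipse, nor of an earlier subexponential bound there for all trajectories. We do not optimise $N$. We also do not decide whether unbounded trajectories exist below the threshold, or whether unbounded trajectories have positive measure.

The scheme of the proof is as follows. The frozen billiard has two actions. We label its invariant tori by a function $\sigma\in[0,1]$ of their ratio, chosen so that the separatrix is $\sigma=e$. The tori of $4$-periodic orbits with an elliptic caustic are then $\sigma=T(e)$.

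A fast particle conserves both actions approximately unless it is captured into a resonance. Arnold [1] showed that the averaging method applies to all initial conditions when the frequency ratio changes at a non-zero rate along the true motion; see also [19]. We compute this rate in the ellipse. Up to a coboundary it has a fixed sign, and it vanishes only on chords parallel to an axis (Lemma 2.1). The only orbits made entirely of such chords are the two axes and one inscribed rectangle.

Consequently a fast trajectory moves horizontally in the $(t,\sigma)$ plane, except that it may slide along one of the curves $\sigma=e(t)$ and $\sigma=T(e(t))$. Sliding along the first conserves a linear combination $U$ of the actions, and sliding along the second conserves a different one, $P$. If the ranges of the two curves do not overlap, $U$ and $P$ can be glued into a single approximate invariant. This gives Theorem 1.2.

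If the ranges overlap, a particle that slides down the first curve and up the second gains a fixed factor in speed. Switching between two adiabatic invariants is the idea behind [3, 7, 11]. Here, however, there is no horseshoe, and the rectangle is a degenerate equilibrium of the resonant dynamics. We use a reversing symmetry to show that a particle can follow it for a time independent of the speed. We then find the trajectory by a topological argument, which needs no control of derivatives during the passage through the other resonances.

Section 2 treats the static billiard and Section 3 the time-dependent map. Section 4 describes all fast trajectories. The theorems are proved in Section 5. The computations with elliptic functions are in Appendix A, and the topological lemma is proved in Appendix B. Below, $c$ and $C$ are positive constants which depend on $a,b$ and may change from line to line.

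## 2 Static elliptic billiard

Place the foci at $(\pm1,0)$ and write the boundary as
$$q=(q_1,q_2)=\big(\sqrt{1+\zeta}\cos\varphi,\ \sqrt\zeta\sin\varphi\big),\qquad \zeta=e^{-2}-1 .$$
Let $V=|\dot q|$ and $L=q_1\dot q_2-q_2\dot q_1$. On the boundary put $p=\dot q\cdot\partial_\varphi q/V$. The second integral of the billiard is
$$\kappa=\frac{L^2-\dot q_2^{\,2}}{V^2},\qquad\text{and on the boundary}\quad p^2=\kappa+\sin^2\varphi,\quad -1\le\kappa\le\zeta .\tag{2.1}$$
The caustic is an ellipse for $\kappa>0$ and a hyperbola for $\kappa<0$. The levels $\kappa=-1$, $0$ and $\zeta$ are the minor axis, the separatrix of the major axis, and the boundary. We lift the collision angles to $\mathbb R$ by the rule $0<\varphi_{j+1}-\varphi_j<2\pi$.

We recall the classical solution (see [5]). Use elliptic coordinates $q=(\cosh\mu\cos\varphi,\sinh\mu\sin\varphi)$ and a new time $\hat t$ with $dt=(\sinh^2\mu+\sin^2\varphi)\,d\hat t$. The unit-speed motion separates into $(d\varphi/d\hat t)^2=\kappa+\sin^2\varphi$ and $(d\mu/d\hat t)^2=\sinh^2\mu-\kappa$. The actions are $J_i=VI_i$, where
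$$I_1=\int_{\max(\kappa,0)}^\zeta\sqrt{\frac{s-\kappa}{s(1+s)}}\,ds,\qquad I_2=\int_0^{2\pi}\sqrt{\max(\kappa+\sin^2\varphi,0)}\,d\varphi .$$
Put
$$\rho=-\frac{\partial_\kappa I_1}{\partial_\kappa I_2},\qquad \bar\ell=I_1+\rho I_2,\qquad \chi=\partial_\zeta I_1=\sqrt{\frac{\zeta-\kappa}{\zeta(1+\zeta)}} .$$

In the time $\hat t$, every chord lasts $-2\partial_\kappa I_1$ and a period of $\varphi$ lasts $2\partial_\kappa I_2$. So on each level $\kappa\neq0$ the billiard map is a rotation $\theta\mapsto\theta+\rho$ of an angle $\theta\in\mathbb R/\mathbb Z$. (For $\kappa<0$ we identify the upper and lower arcs by reflection.) The length of a chord is $\ell=I_1+\int p\,d\varphi$. Averaging over $\theta$ gives
$$\langle p^2\rangle=\frac{I_2}{2\partial_\kappa I_2},\qquad\langle\ell\rangle=\bar\ell .\tag{2.2}$$

For counterclockwise motion with $\kappa>0$, use the Jacobi functions of modulus $k=(1+\kappa)^{-1/2}$, with quarter period $K$, zeta function $Z$, and $k'=\sqrt{1-k^2}$. In the variable $z=4K\theta$,
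$$\varphi=\frac\pi2+\operatorname{am}z,\qquad p=\frac{\operatorname{dn}z}{k},\qquad z\mapsto z+2u,\qquad \operatorname{cn}^2u=\frac\kappa\zeta,\qquad\rho=\frac u{2K}\in\Big(0,\frac12\Big),\tag{2.3}$$
and the chord starting at $z$ has length
$$\ell(z)=\bar\ell+\frac{Z(z+2u)-Z(z)}{k}.\tag{2.4}$$
This chord is parallel to an axis exactly when $z+u\in K\mathbb Z$. For $\kappa<0$ one has instead $k^2=1+\kappa$, $\operatorname{sc}^2u=\zeta/|\kappa|$ and $\rho=u/2K$. As $\kappa\to0$, we have $\rho\to1/2$ and $\bar\ell\to2/e$.

For small $d>0$, call a state *$d$-regular* if $\zeta-\kappa$, $|\kappa|$ and $1+\kappa$ are all at least $d$. We write $O_d(\cdot)$ for an estimate whose constant is at most $Cd^{-C'}$, with $C'$ absolute. On $d$-regular states $k,k'\ge c\sqrt d$. All the functions above are built from algebraic functions, elliptic integrals, and the inverse of the integral $F(\phi,k)$, which satisfies $\partial_\phi F\ge1$. Hence their derivatives of any fixed order are $O_d(1)$ there.

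The next lemma is the main identity of the paper. We shall see that the left-hand side of (2.5) is the rate at which $\rho$ changes when the boundary moves.

**Lemma 2.1.** *Let $\kappa>0$. Then $\partial_\kappa\rho<0$, and there is a smooth $2K$-periodic function $\Psi$, whose derivatives are $O_d(1)$ on $d$-regular states, such that*
$$2\chi\,\partial_\kappa\rho\;p^2(z+2u)+\partial_\zeta\rho\;\ell(z)=-G(z+u)+\Psi(z+2u)-\Psi(z),\tag{2.5}$$
*where*
$$G(s)=\frac{\chi\operatorname{sn}u\operatorname{cn}u\operatorname{dn}u}{K\kappa}\cdot\frac{Z(s)\operatorname{sn}s\operatorname{cn}s\operatorname{dn}s}{(1-k^2\operatorname{sn}^2u\operatorname{sn}^2s)^2}\ \ge\ 0 .$$
*On $d$-regular states $G(s)\ge cd^{C'}\operatorname{dist}(s/K,\mathbb Z)^2$. At the corners of the rectangle, that is, for $u=K/2$ and $z\in K/2+K\mathbb Z$,*
$$2\chi\,\partial_\kappa\rho\;p^2(z)+\partial_\zeta\rho\;\bar\ell=0.\tag{2.6}$$
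*On $d$-regular states with $\kappa<0$ we have $\partial_\kappa\rho>0$ and $\partial_\zeta\rho\ge cd$.*

The proof is in Appendix A. We now introduce
$$U=J_1+\tfrac12J_2,\qquad P=J_1+\tfrac14J_2,\qquad\sigma=\frac{J_2}{2U},\qquad\text{so that}\quad P=U\Big(1-\frac\sigma2\Big).$$
Both $U$ and $P$ are comparable to $V$.

**Lemma 2.2.** *At fixed $\zeta$, the label $\sigma$ increases with $\kappa$ from $0$ to $1$. It equals $e$ at $\kappa=0$. It equals $T(e)$ on the level with $\kappa>0$ and $\rho=1/4$, where $\bar\ell^{\,2}=1+2\zeta$. Moreover $T'>0$.*

*Proof.* The first claim holds because $I_1$ decreases and $I_2$ increases with $\kappa$. At $\kappa=0$ we have $I_2=4$ and $I_1=2/e-2$, so $\sigma=e$.

At $u=K/2$, the values $\operatorname{cn}^2u=k'/(1+k')$ and $\kappa=k'^2/k^2$ give $k'=\zeta/(1+\zeta)=1-e^2$. Formula (A.1) gives $k\bar\ell=1+k'$, and $I_2=4E/k$. Hence $\sigma=I_2/(2\bar\ell+I_2/2)=T(e)$ and $\bar\ell^{\,2}=1+2\zeta$.

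Along a curve $\sigma=\text{const}$, differentiating $I_1/I_2$ and using (2.2) gives $\bar\ell\,d\kappa/d\zeta=2\chi\langle p^2\rangle$. Averaging (2.5) then gives $\bar\ell\,d\rho/d\zeta=-\langle G\rangle<0$. So for $\kappa>0$, $\rho$ increases with $e$ at fixed $\sigma$ and decreases with $\sigma$ at fixed $e$. Therefore $T'>0$. ∎

Regard $H=V^2/2$ as a function of $(U,P)$ at fixed $\zeta$. Since $\bar\ell\,dV=dJ_1+\rho\,dJ_2$,
$$H_U=(4\rho-1)V/\bar\ell,\qquad H_P=(2-4\rho)V/\bar\ell .\tag{2.7}$$

**Lemma 2.3.** *If $e<\sigma<T(e)$, then $H_{UP}>0$ and $H_{PP}<0$.*

This is also proved in Appendix A.

## 3 Time-dependent elliptic billiard

### 3.1 The billiard map at high speed

We first fix the foci by the scaling transformation of [2]. Let $h=\sqrt{a^2-b^2}$, put $q=(x,y)/h$, and take a constant multiple of $\int h^{-2}dt$ as the new time, so that the period is again $1$. We call the new time $t$. The particle then obeys
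$$\ddot q=-\Omega(t)q$$
with a smooth periodic $\Omega$, and reflects elastically from the ellipse of Section 2 with parameter $\zeta(t)$. The old and new times are comparable, and so are the old and new speeds when they are large. It therefore suffices to prove the theorems with $V^2$ in place of $\mathcal E$.

During a flight $L$ is constant, and
$$\dot V=O(1),\qquad \frac{d}{dt}(\kappa V^2)=2\Omega q_2\dot q_2 .\tag{3.1}$$
Let $\Phi(t)=q_1^2/(1+\zeta)+q_2^2/\zeta-1$ along the trajectory. At a collision $\dot\Phi$ changes sign, and we put $\nu=|\dot\Phi|$. The tangential momentum $Vp$ is conserved, and the reflection law gives exactly
$$V_+^2-V_-^2=-\dot\zeta\,\nu,\qquad \kappa_+-\kappa_-=\dot\zeta\,\nu\,p_+^2/V_-^2 .\tag{3.2}$$
By (2.1), $\nu=2\chi V+O(1)$.

**Lemma 3.1.** *A trajectory with sufficiently large speed continues for a unit time in both directions, with finitely many collisions, and depends continuously on its initial data. During this time $V$ and $\nu$ change by bounded factors.*

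*Proof.* During a flight $\ddot\Phi\asymp V^2$ and $\dddot\Phi=O(V^2)$. So at both ends of a flight of duration $\Delta t$,
$$\nu=\tfrac12\ddot\Phi\,\Delta t\,(1+O(\Delta t)).\tag{3.3}$$
Hence $\ln\nu$ changes by $O(\Delta t)$ from one collision to the next. By (3.1)–(3.3), so does $\ln V$. In particular $\nu$ stays away from zero, so the collisions are transversal and do not accumulate. ∎

From now on $V\asymp1/\varepsilon$ with $\varepsilon$ small. A subscript $j$ denotes the value just after the $j$-th collision, and $\Delta$ in front of a variable denotes its increment from $j$ to $j+1$. Formulas (3.1) and (3.2) show that, *on an interval where $\zeta$ is monotone, $\kappa$ is monotone in the same direction up to a total error $O(\varepsilon)$.*

If $\zeta-\kappa\ge d$, the billiard map is $O_d(\varepsilon)$-close to the static one, and
$$\Delta t=\frac{\ell_j}V+O_d(\varepsilon^2),\qquad\Delta V=-\dot\zeta\chi+O_d(\varepsilon),\qquad\Delta\kappa=\frac{2\dot\zeta\chi\,p_{j+1}^2}V+O_d(\varepsilon^2).\tag{3.4}$$
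On $d$-regular states it follows that $\Delta\theta=\rho+O_d(\varepsilon)$ and
$$\Delta J_2=\dot\zeta\chi\,(2\partial_\kappa I_2\;p_{j+1}^2-I_2)+O_d(\varepsilon),\qquad \Delta J_1+\rho\,\Delta J_2=\dot\zeta\chi\,(\ell_j-\bar\ell)+O_d(\varepsilon).\tag{3.5}$$
By (2.2) the leading terms in (3.5) have zero mean over $\theta$.

We shall use the collision count and two resonant phases,
$$n_j=j,\qquad\alpha_j=\frac2\pi\varphi_j-j,\qquad\beta_j=2j-\frac2\pi\varphi_j .$$
These variables, and also $U$, $P$ and $\sigma$, are interpolated linearly in time between collisions. Their values at a given time then depend continuously on the trajectory.

### 3.2 Dynamics near the major axis

The motions along the major axis form the invariant cylinder $\Lambda=\{r=0\}$, where $r^2=p^2+\sin^2\varphi$. On it $\beta$ is an even integer. In this subsection the trajectory stays a fixed distance away from the levels $\kappa=-1$ and $\kappa=\zeta$.

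Near $\Lambda$ put $\tilde\varphi=\varphi-m\pi$, where $m\pi$ is the nearest multiple of $\pi$, and use the two factors $p\pm\sin\tilde\varphi$ of $\kappa$ as coordinates $\xi^s,\xi^u$. The linearised static map is $\operatorname{diag}(\lambda^{-1},\lambda)$ with $\lambda=(1+e)/(1-e)$. Since $\Lambda$ is invariant, the true map differs from the static one by $O(\varepsilon r)$ in $(\varphi,p)$. Fix a small $r_0$ and let
$$\mathcal N=\{|\xi^s|\le r_0,\ |\xi^u|\le r_0\}.$$

Only the axes are normal to the boundary at both ends, and near $\Lambda$ the line $p=0$ is transversal to its image. Therefore $r_j^2\asymp p_j^2+p_{j+1}^2$. By (3.1), a flight changes $\kappa$ by $O(\varepsilon^2r_j^2)$. Summing (3.2) over an interval on which $\zeta$ is monotone, we obtain for $i<j$
$$\sum_{i\le l<j}\varepsilon|\dot\zeta(t_l)|\,r_l^2\le C\big(|\kappa_j-\kappa_i|+\varepsilon\big).\tag{3.6}$$
If $\dot\zeta$ is bounded away from zero on the interval, we obtain the sharper estimate
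$$\operatorname{sign}(\dot\zeta)\,(\kappa_j-\kappa_i)\ge c\varepsilon\sum_{i<l\le j}p_l^2-C\varepsilon^2p_i^2 .\tag{3.7}$$

**Lemma 3.2.** *Let $d=\varepsilon^\gamma$ with $0<\gamma<1$, and let $\varepsilon$ be small.*

*(i) The image of a point of $\mathcal N$ has $|\xi^s|<r_0$. If the point has $|\xi^u|\ge r_0/2$, then $|\xi^u|$ grows geometrically, without change of sign, until the trajectory leaves $\mathcal N$.*

*(ii) If $2m+1$ consecutive collisions lie in $\mathcal N$, the middle one has $r\le C\exp(-cm)$.*

*(iii) Suppose that $|\kappa|\le Cd$ on an interval over which $\zeta$ changes monotonically by at least $\sqrt d$. Then some collision in this interval has $r\le C\exp(-cd^{-1/4})$.*

*(iv) If $\kappa_j<0$, then $\lfloor\beta_{j+1}/2\rfloor=\lfloor\beta_j/2\rfloor$.*

*Proof.* Parts (i) and (ii) are the usual cone estimates for a small perturbation of a linear saddle.

For (iii), divide the collisions into groups of $\lfloor d^{-1/4}\rfloor$ consecutive ones. If every group had a collision outside $\mathcal N$, the left side of (3.6) would be at least $cd^{1/4}\sqrt d-C\varepsilon$. The right side is $O(d)$, so this is impossible. Now apply (ii) to a group lying in $\mathcal N$.

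For (iv), a static chord with $\kappa<0$ passes between the foci. It joins the upper and lower arcs and ends at a point with $|\sin\varphi|\ge cr_j$. The true endpoint differs from this one by $O(\varepsilon r_j)$. ∎

## 4 Adiabatic invariants and capture into resonance

### 4.1 Description of all fast trajectories

Combining (3.4) with Lemma 2.1, we find on $d$-regular states a quantity $\tilde\rho=\rho+O_d(\varepsilon)$ such that
$$\Delta\tilde\rho=-\operatorname{sign}(\kappa)\,\frac{\dot\zeta}{V}\,G_j+O_d(\varepsilon^2),\qquad G_j\ge0 .\tag{4.1}$$
For $\kappa>0$ take $\tilde\rho=\rho-\dot\zeta\Psi(z)/V$ and $G_j=G(z_j+u)$. Clockwise motion is reduced to this case by reflection. For $\kappa<0$ take $\tilde\rho=\rho$; then $G_j\ge cd$. Near the resonance $\kappa>0$, $\rho=1/4$, all these estimates hold with constants independent of $d$.

**Proposition 4.1.** *There is an absolute constant $\gamma>0$ such that the following holds with $d=\varepsilon^\gamma$. On an interval of length at most $1$ where $e$ is monotone, every trajectory with $V\asymp1/\varepsilon$ splits into at most five segments of the following types.*

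- *Free: both $U$ and $P$ vary by $O(\sqrt d/\varepsilon)$.*
- *Axial: $|\kappa|\le2d$, $\sigma=e+O(\sqrt d)$, and $U$ varies by $O(\sqrt d/\varepsilon)$.*
- *Rectangular: $\kappa>0$, $|\rho-\frac14|\le2d$, $\sigma=T(e)+O(\sqrt d)$, and $P$ varies by $O(\sqrt d/\varepsilon)$.*

*There is at most one axial and at most one rectangular segment. They contain all collisions with $|\kappa|\le d$, and all collisions with $\kappa>0$ and $|\rho-\frac14|\le d$, respectively.*

*Proof.* **Near the boundary.** Suppose that $\zeta-\kappa\le d$ at some collision. By Lemma 3.1 and $\nu=2\chi V+O(1)$, we have $\zeta-\kappa\le Cd$ at all collisions. The velocity then makes an angle $O(\sqrt d)$ with the boundary. With relative errors $O(\sqrt d)$,
$$\ddot\Phi=\frac{2V^2}{\zeta+\sin^2\varphi},\qquad|\dot\varphi|=\frac V{\sqrt{\zeta+\sin^2\varphi}} .$$
By (3.2) and (3.3), a collision changes $\ln V$ by $-\frac12\dot\zeta\,\Delta t/(\zeta+\sin^2\varphi)+O(\sqrt d\,\Delta t)$.

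Let $\Pi(\zeta)=\int_0^{2\pi}\sqrt{\zeta+\sin^2\varphi}\,d\varphi$ be the perimeter. One turn takes time $(1+O(\sqrt d))\Pi/V$ and changes $\ln V$ by $-\dot\zeta\,\Pi'/V+O(\varepsilon\sqrt d)$. So $\ln(V\Pi)$ varies by $O(\sqrt d)$. Since $I_1=O(d)$ and $I_2=\Pi+O(d)$, the whole interval is free. From now on we assume that $\zeta-\kappa>d$ at all collisions.

**Three zones.** Consider the zones $\{1+\kappa\le d\}$, $\{|\kappa|\le d\}$ and $\{\kappa>0,\ |\rho-\frac14|\le d\}$. For each zone take the segment from the first visit to the last. Both $\kappa$ and, near the resonance, $\rho$ are monotone up to $O(\varepsilon)$. Hence each segment stays in the corresponding zone with $2d$ in place of $d$. The errors in (3.4) are uniform in these zones.

In the first zone $\chi=\zeta^{-1/2}+O(d)$ and $\ell=2\sqrt\zeta+O(\sqrt d)$, so $\Delta\ln(V\sqrt\zeta)=O(\varepsilon\sqrt d)$. Also $I_1=2\sqrt\zeta+O(d)$ and $I_2=O(d)$. This segment is therefore free, and we merge it with its free neighbours.

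In the second zone $\chi=e+O(d)$ and $\ell=2/e+O(r^2)$. So $\Delta\ln(V/e)=O(\varepsilon|\dot\zeta|r^2+\varepsilon d)$, and the sum is $O(d)$ by (3.6). The integrals $I_i$ differ from their values at $\kappa=0$ by $O(d|\ln d|)$. This segment is axial.

In the third zone (3.5) gives $\Delta P=\dot\zeta\chi(\ell_j-\bar\ell)+O(d)$. By (2.4), $\ell_j+\ell_{j+1}-2\bar\ell=O(d)$, because $4u=2K+O(d)$. So $P$ varies by $O(d/\varepsilon)$, and this segment is rectangular.

**The remaining segments.** These consist of $d$-regular states. If $\kappa>0$, then $\operatorname{dist}(4\rho,\mathbb Z)\ge cd^{C'}$, and $(z_j+u)/K$ advances by $4\rho+O_d(\varepsilon)$ at each step. By Lemma 2.1, $G_j+G_{j+1}\ge cd^{C'}$ with a larger $C'$. The same bound holds for $\kappa<0$.

Let $I\subset\mathbb R$ be an interval. Summing (4.1) between the first and last collisions with $\rho_j\in I$, we get
$$\sum_{j:\ \rho_j\in I}\varepsilon|\dot\zeta(t_j)|=O_d(|I|+\varepsilon).\tag{4.2}$$

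Divide the segment into blocks of $m=\lfloor\varepsilon^{-2/5}\rfloor$ collisions. Within a block the slow variables change by $O_d(m\varepsilon)$, and $\theta_{j+i}=\theta_j+i\rho_j+O_d(m^2\varepsilon)$. The leading terms in (3.5) have zero mean, and their $l$-th Fourier coefficients are $O_d(|l|^{-3})$. So over a block the increment of $\varepsilon J_1$ or $\varepsilon J_2$ is
$$O_d\Big(m\varepsilon|\dot\zeta|\sum_{l\ge1}l^{-3}\min\Big(1,\frac1{m\|l\rho_j\|}\Big)+m^3\varepsilon^2\Big),$$
where $\|\cdot\|$ is the distance to the nearest integer.

Fix $l$. The blocks with $\|l\rho_j\|\ge m^{-1/2}$ contribute $O_d(l^{-3}m^{-1/2})$ in total. On the other blocks $\rho$ lies in at most $l+1$ intervals of length $O_d(m^{-1/2}/l+m\varepsilon)$. By (4.2) they contribute $O_d(l^{-3}(m^{-1/2}+lm\varepsilon))$. Summing over $l$, and allowing for one incomplete block, we see that $\varepsilon J_i$ varies by
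$$O_d(m^{-1/2}+m^2\varepsilon)=O_d(\varepsilon^{1/5}).$$
This is $O(\sqrt d)$ if $\gamma$ is a sufficiently small absolute constant. ∎

### 4.2 Dynamics near the rectangle

Consider counterclockwise motion with $\kappa>0$. Evaluate $\kappa$ and $\zeta$ at the middle time of the $j$-th flight. With the resulting modulus, compute $z_j$ and $z_{j+1}$ from $\varphi_j$ and $\varphi_{j+1}$ by (2.3), and put
$$\psi_j=\frac{z_j+z_{j+1}}{2K}-j,\qquad\eta_j=\rho-\frac14 .$$
Then $\psi=\alpha+O(1)$, and near the resonance $\Delta\psi=4\eta+O(\varepsilon)$. The sides of the rectangle correspond to $(\psi,\eta)\in\mathbb Z\times\{0\}$. We obtain a path $(\psi(t),\eta(t))$ by interpolating linearly between the middle times of the flights with even $j$.

**Lemma 4.2.** *Fix an interval $[t-\tau,t+\tau]$ on which $\dot e\neq0$. If $\varepsilon$ is small and this interval lies in a rectangular segment, then $\|\psi(t)\|<1/4$.*

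*Proof.* Suppose that $\|\psi(t)\|\ge1/4$. Recall that $G_j\ge c$ whenever $\|\psi_j\|\ge1/8$.

Let $c_1$ be a small constant. We claim that $|\eta|\ge c_1\sqrt\varepsilon$ at one of the next $\varepsilon^{-1/2}$ collisions. Otherwise $\psi$ would move by less than $1/8$ during these collisions. By (4.1), $\eta$ would then change by at least $c\sqrt\varepsilon$, with $c$ independent of $c_1$, which is impossible for small $c_1$.

Since $\eta$ is monotone up to $O(\varepsilon)$, there is a direction of time in which, from this collision on, $|\eta|$ increases up to $O(\varepsilon)$. In that direction $\psi$ moves monotonically, with speed at least $c\sqrt\varepsilon$ per step, and this speed is non-decreasing up to a factor $1+o(1)$. Each passage through the $\frac18$-neighbourhood of an integer therefore takes fewer steps than the preceding passage between two such neighbourhoods. So $G_j\ge c$ for at least a third of the collisions in that direction, and $\eta$ changes by at least $c\tau$. This contradicts $|\eta|=O(d)$. ∎

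The next lemma shows that capture by the rectangle does occur, although the equilibrium is degenerate.

**Lemma 4.3.** *There is $\tau_0>0$ such that, for small $\varepsilon$, if $(\psi(t),\eta(t))\in\mathbb Z\times\{0\}$, then $\eta=O(\varepsilon^2)$ on $[t,t+\tau_0]$.*

*Proof.* Shift $\psi$ so that the integer is $0$. Describe a flight by $(\psi,\eta,\epsilon,t)$, where $t$ is its middle time and $\epsilon=1/V$ at that time. Let $\mathcal F$ be the map over two collisions.

Parametrise the trajectory by $s$, where the time is $t+\epsilon s$. The equation of motion and the reflection law are then smooth in $\epsilon$ and make sense for either sign of $\epsilon$. So $\mathcal F$ extends smoothly to a neighbourhood of $\epsilon=0$. It changes $t$ by $O(\epsilon)$ and $\epsilon$ by $O(\epsilon^2)$.

Reverse $s$, and reflect in the coordinate axis perpendicular to the side $\psi=0$. This takes counterclockwise trajectories to counterclockwise trajectories. Hence
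$$\mathcal F^{-1}=\mathcal R\mathcal F\mathcal R,\qquad\mathcal R(\psi,\eta,\epsilon,t)=(-\psi,\eta,-\epsilon,t).$$
If $D_\psi$ and $D_\eta$ denote the increments of $\psi$ and $\eta$ under $\mathcal F$, this says that
$$D_\psi\circ\mathcal R=D_\psi\circ\mathcal F^{-1},\qquad D_\eta\circ\mathcal R=-D_\eta\circ\mathcal F^{-1}.\tag{4.3}$$

At $\epsilon=0$ we have $D_\psi=8\eta$ and $D_\eta=0$. Therefore
$$D_\psi=\epsilon a_0+O(|\eta|+|\epsilon\psi|+\epsilon^2),\qquad D_\eta=\epsilon(b_0+b_1\psi+b_2\epsilon)+O\big(|\epsilon|(|\eta|+\psi^2+\epsilon^2)\big),$$
with coefficients depending on $t$. Two adjacent sides of the rectangle have total length $2\bar\ell$. So by (3.4), $b_0$ is $\dot\zeta$ times the sum of the expression (2.6) over two corners. Thus $b_0=0$.

The first identity in (4.3), at $\psi=\eta=0$, gives $-a_0=a_0$. The second, at $\eta=0$ and $\psi=\epsilon v$, gives $b_1v+b_2=-(b_1v+b_2)$ for all $v$. So $a_0=b_1=b_2=0$, and
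$$|D_\psi|\le C(|\eta|+|\epsilon\psi|+\epsilon^2),\qquad|D_\eta|\le C|\epsilon|(|\eta|+\psi^2+\epsilon^2).\tag{4.4}$$

If the path passes through the origin, then at the preceding even flight $|\psi|\le|D_\psi|$ and $|\eta|\le|D_\eta|$. These give first $\eta,\psi=O(\varepsilon)$, and then, by (4.4), $\eta=O(\varepsilon^3)$ and $\psi=O(\varepsilon^2)$. While $|\psi|\le\varepsilon$ and $|\eta|\le\varepsilon^2$, the increments are $O(\varepsilon^2)$ and $O(\varepsilon^3)$. So these inequalities persist for $c/\varepsilon$ steps, which take a time bounded below. ∎

## 5 Energy growth

### 5.1 Upper bounds

*Proof of Theorem 1.2.* Choose $\sigma_*$ with $e_+\le\sigma_*\le T(e_-)$, and put
$$W=\min\Big(U,\ \frac P{1-\sigma_*/2}\Big)\asymp V.$$
Then $W=U$ for $\sigma\le\sigma_*$, and $W$ is a constant multiple of $P$ for $\sigma\ge\sigma_*$.

On an axial segment $\sigma\le\sigma_*+O(\sqrt d)$, and on a rectangular segment $\sigma\ge\sigma_*-O(\sqrt d)$. By Proposition 4.1, $W$ therefore varies by $O(\sqrt d/\varepsilon)$ on segments of all three types. So at high speed $W$ changes by $O(W^{1-\gamma/2})$ per period, and $W^{\gamma/2}$ changes by $O(1)$.

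By Lemma 3.1, any stretch of periods at high speed begins either at $t=0$ or with bounded speed. The theorem follows with $N=4/\gamma$. ∎

*Proof of Theorem 1.3.* Call a period $[m,m+1]$ with large speed *exceptional* if it contains an axial segment over which $\zeta$ changes by at least $\sqrt d$. In a non-exceptional period $\sigma$ varies by $O(\sqrt d)$ on each axial segment. Hence $P$ changes by $O(P^{1-\gamma/2})$ over that period.

By Lemma 3.2(iii), an exceptional period contains a collision with $2^i\le V<2^{i+1}$ and $r\le C\exp(-c2^{\gamma i/4})$, for some $i$. The flow preserves phase volume. So the measure of the set of trajectories having such a collision in $[m,m+1]$ is at most the flux through these collision states, which is at most $C2^{3i}\exp(-c2^{\gamma i/4})$.

The sum of these bounds over all $i$ and all $m\le C2^i$ is finite. By the Borel–Cantelli lemma, almost every trajectory has only finitely many exceptional periods with $V(m)\ge m$. For such a trajectory and large $m$, the quantity $P^{\gamma/2}$ changes by $O(1)$ in each period with $V(m)\ge m$. Hence $V=O(t^{2/\gamma})$. ∎

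### 5.2 The phases and the choice of constants

We now assume the hypotheses of Theorem 1.1. From here on $\Delta$ denotes a small constant, and $o(1)$ refers to $\varepsilon\to0$ with all constants fixed.

**Lemma 5.1.** *Consider, on a bounded time interval, a trajectory with $\sigma$ bounded away from $0$ and $1$, which moves counterclockwise on its free segments with $\kappa>0$. While $\kappa\ge-2d$, the increments of $\alpha$ and $\beta$ equal*
$$\int(4\rho-1)\frac V{\bar\ell}\,dt\qquad\text{and}\qquad\int(2-4\rho)\frac V{\bar\ell}\,dt$$
*up to $o(1/\varepsilon)$. While $\kappa<0$, the phase $\beta$ varies by $O(1)$.*

*Proof.* By (2.3) and (2.4), any $m$ consecutive chords of a static counterclockwise orbit with $\kappa>0$ have total length $m\bar\ell+O(1)$ and advance $\varphi$ by $2\pi m\rho+O(1)$. The errors are uniform. By continuity and reflection, the same holds on both branches of the separatrix.

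For fixed $m$, any $m$ consecutive true collisions converge uniformly to static ones as $\varepsilon\to0$. Summing over such blocks, and then letting $m\to\infty$, proves the first claim. The second is Lemma 3.2(iv). ∎

Keep the function $H(U,P,t)$ of Section 2 for $e\le\sigma\le T(e)$, and redefine it elsewhere by
$$H=\frac{e^2U^2}8\quad(\sigma\le e),\qquad H=\frac{P^2}{2+4\zeta}\quad(\sigma\ge T(e)).$$
By (2.7), $H_U$ and $H_P$ are continuous. They are homogeneous of degree one.

The purpose of this extension is the following. Suppose that a trajectory is axial or rectangular for a while, and is then free with actions $(U,P)$ and $e<\sigma<T(e)$, all within an interval where $e$ is monotone. Then the rates of $\alpha$ and $\beta$ in Lemma 5.1 are $H_U(U,P,t)$ and $H_P(U,P,t)$ throughout, with these constant values of $(U,P)$.

Shift time so that $e(0)=e_-$. Put
$$\sigma_R(t)=T(e(t)),\qquad\sigma_0=\sigma_R(0)<e_+,\qquad P_0=1-\sigma_0/2 .$$
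Let $t^*=\sup\{t<0:e(t)>\sigma_0\}$, and fix $t_{in}<t^*$ with $\dot e<0$ on $[t_{in},t^*)$. Define
$$\mathcal A(U,P)=\int_{t_{in}}^0H_U(U,P,s)\,ds,\qquad \mathcal B_t(U,P)=\int_{t_{in}}^0H_P(1,P,s)\,ds+\int_0^tH_P(U,P,s)\,ds .$$
We choose the remaining constants in this order.

1. A small $t_1\in(0,\tau_0/2)$. We require that $\dot e>0$ on $(0,t_1]$, that $e(t_1)<\sigma_0$ and $\sigma_R(t_1)<e_+$, and that $e(t)>e(t_1)$ from $t_1$ until $e$ first reaches $e_+$. This is possible because the minimum is attained once per period.

2. A short closed interval $\Sigma\subset(\sigma_0,\sigma_R(t_1))$ and a time $t_{out}$. We require that $e(t)$ first reaches each level in $\Sigma$ before $t_{out}$, and that $\dot e>0$ from the first such moment up to and including $t_{out}$. We write $\mathcal B=\mathcal B_{t_{out}}$.

3. Numbers $1<g_1<g_2<g_3$ such that each $2(1-P_0/g_i)$ lies in the interior of $\Sigma$.

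4. A small $\Delta>0$. We put $P_i=P_0-i\Delta$ and $\sigma_i=\sigma_0+2i\Delta$, so that $P_i=1-\sigma_i/2$. We define $t_2\in(t_{in},t^*)$ by $e(t_2)=\sigma_0+\Delta$. We let $\mathcal J=[t_-,t_+]$ be the component of $\{\sigma_R\le\sigma_6\}$ containing $0$. Its length $|\mathcal J|$ tends to zero with $\Delta$.

5. A large integer $M$.

There is a fixed subinterval of $(t_{in},0)$ on which $e<\sigma_0<\sigma_R$. On it the inequalities of Lemma 2.3 hold uniformly for $(U,P)$ near $(1,P_0)$. Elsewhere $H_{UP}\ge0$. Also $H_{PP}\le0$, except where $\sigma>\sigma_R$; there $0<H_{PP}\le1$, and this happens only for times in $[t_-,t_1]$.

So there is $c_0>0$ such that, if $t_1$ and $\Delta$ are small enough, the following holds for $P\in[P_6,P_0]$ and $U\in[g_1,g_3]$:
$$\begin{gathered}\mathcal A(1,P)\text{ increases in }P\text{ at rate at least }c_0,\\ \mathcal B(U,P)\text{ decreases in }P\text{ at rate at least }c_0\text{ and is strictly increasing in }U.\end{gathered}\tag{5.1}$$
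We put $\delta=c_0\Delta/100$.

### 5.3 Families of trajectories

Let $X$ be a compact metric space with two pairs of disjoint closed subsets $F_1^\pm$ and $F_2^\pm$, called faces. We say that $X$ is *essential* if any two continuous functions $f_1,f_2$ on $X$ with $\pm f_i>0$ on $F_i^\pm$ have a common zero. This notion comes from dimension theory [8]. The way we use it is close to covering relations [6] and to the cutting surfaces of [20]. A square is essential by the Poincaré–Miranda theorem, and an essential space is non-empty.

**Lemma 5.2.** *Let $X$ be essential.*

*(i) Let $X'\subset X$ be compact, with disjoint closed subsets $\tilde F_1^\pm$. Suppose that every continuum in $X$ meeting both $F_1^\pm$ contains a continuum in $X'$ meeting both $\tilde F_1^\pm$. Then $X'$ is essential, with faces $\tilde F_1^\pm$ and $F_2^\pm\cap X'$. The same holds with the two pairs interchanged.*

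*(ii) If $X$ is a union of two disjoint compact sets, then one of them is essential, with the induced faces.*

The proof is in Appendix B. We also use two standard facts about continua [15, §47]. First, if a continuous function takes values on both sides of a closed interval, then its range on some subcontinuum is exactly that interval. Second, each component of a proper closed subset of a continuum meets the boundary of that subset.

Call an essential compact family $X$ of trajectories *admissible of size $w$* if at time $t_1$ they all move counterclockwise and satisfy the following conditions.

(a) $g_1\le U/w\le g_3$, with $U/w=g_1$ on $F_1^-$ and $U/w=g_3$ on $F_1^+$.

(b) $P_5\le P/w\le P_1$, with $\pm(P/w-P_3)\ge\Delta/2$ on $F_2^\pm$.

(c) There are numbers $n_*$ and $\beta_*$, the same for the whole family, such that
$$|n-n_*|\le C_0w,\qquad|\beta-\beta_*-w\mathcal B_{t_1}(U/w,P/w)|\le\delta w .$$

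Here $C_0$ is a sufficiently large constant, independent of $M$. Since $\Delta$ is small, (a) and (b) imply that $\sigma\in\Sigma$.

**Proposition 5.3.** *If $w$ is large, every admissible family of size $w$ contains a compact subfamily which, after a time shift by $M$ and possibly a reversal of the orientation of the plane, is admissible of size $w'=g_2w$.*

*Proof.* Put $\varepsilon=1/w$. We replace the faces three times.

**Step 1: capture and release at the major axis.** After $t_1$ each trajectory is free until $e(t)$ reaches its level $\sigma$. From then until $t_{out}$ it is axial or has $\kappa<0$. By Lemma 5.1 and (c),
$$|\beta(t_{out})-\beta_*-w\mathcal B(U/w,P/w)|\le2\delta w,\tag{5.2}$$
where $U$ and $P$ are taken at $t_1$. Put $\beta_0=\beta_*+w\mathcal B(g_2,P_3)$. Since $\Delta$ is small, (5.1) shows that $\pm(\beta(t_{out})-\beta_0)>10$ on $F_1^\pm$.

Let $X_1$ consist of the trajectories such that

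- $|\beta(t_{out})-\beta_0|\le10$;
- all collisions in the time interval $(t_{out},t_{in}+M)$ lie in $\mathcal N$;
- $\sigma_1\le\sigma(t_2+M)\le\sigma_5$.

Its new first faces are $\sigma(t_2+M)=\sigma_1$ and $\sigma(t_2+M)=\sigma_5$. To apply Lemma 5.2(i), it suffices to find the required subcontinuum inside any continuum $\mathcal C$ on which $\beta(t_{out})-\beta_0$ has range $[-10,10]$.

Fix $\tau>0$ such that all levels in $\Sigma$ are reached before $t_{out}-3\tau$, and $\dot e>0$ up to $t_{out}+\tau$. We first show:

$(*)$ If a collision in $[t_{out}-\tau,t_{out}+\tau]$ lies outside $\frac12\mathcal N$, then $\kappa\le-c\varepsilon$ from that collision until $t_{out}+\tau$.

Indeed, some collision in $[t_{out}-2\tau,t_{out}-\tau]$ has $\kappa\le\varepsilon^2$, either because $\kappa$ is negative or by Lemma 3.2(iii). Outside $\frac12\mathcal N$ we have $2p^2-\kappa=r^2\ge c$, so either $p^2\ge c$ or $\kappa\le-c$. In both cases $(*)$ follows from (3.7). By Lemma 3.2(ii), a trajectory with $\kappa\le-c\varepsilon$ has at most $O(|\ln\varepsilon|)$ consecutive collisions in $\mathcal N$.

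Next we show that some trajectory of $\mathcal C$ stays in $\mathcal N$ from $t_{out}$ until time $M$. Suppose not. Label each trajectory by the value of $\lfloor\beta/2\rfloor$ at its first collision after $t_{out}$ outside $\mathcal N$. This label is locally constant, as two cases show.

- Suppose that the trajectory has a collision outside $\frac12\mathcal N$ at a time in $(t_{out}-\tau/2,t_{out}+\tau/2)$. Then so do its neighbours. By $(*)$ and Lemma 3.2(iv), their labels equal the value of $\lfloor\beta/2\rfloor$ at that collision, which is locally constant because $\kappa<0$ there.
- Otherwise the trajectory and its neighbours are in $\mathcal N$ around time $t_{out}$. By Lemma 3.2(i) they leave it with the same sign of $\xi^u$, and this sign determines the label.

The label differs from $\beta(t_{out})/2$ by at most $3$, so it is not constant on $\mathcal C$. This is a contradiction. The trajectory we have found is axial at time $t_2+M$, so it has $\sigma(t_2+M)=\sigma_0+\Delta+o(1)<\sigma_1$.

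Let $Q\subset\mathcal C$ be the closed set of trajectories whose collisions in $(t_{out},t_{in}+M)$ all lie in $\mathcal N$. It is a proper subset, since on $Q$ the phase $\beta(t_{out})$ is close to an even integer. The component of $Q$ containing the trajectory just found therefore contains a boundary point of $Q$.

That boundary trajectory has a collision in $[t_{out},t_{in}+M]$ which is not in the interior of $\mathcal N$. By $(*)$ this collision is not close to $t_{out}$. By Lemma 3.2(i), the trajectory therefore leaves $\mathcal N$ at time $t_{in}+M+O(\varepsilon)$. Shortly before this it has a collision with $r\le\varepsilon^2$, by Lemma 3.2(ii). So (3.7) gives $\kappa\ge c\varepsilon$ after it leaves. By Lemma 3.2(iii) its axial segment ends within time $o(1)$, and hence $\sigma(t_2+M)=e(t_{in})+o(1)>\sigma_5$.

Thus this component of $Q$ contains a continuum on which $\sigma(t_2+M)$ has range $[\sigma_1,\sigma_5]$. So $X_1$ is essential.

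At time $t_2+M$ the direction of rotation is locally constant on $X_1$. By Lemma 5.2(ii) we may assume that it is constant. Reversing the orientation if necessary, which replaces $\beta$ by $-\beta$, we may assume that it is counterclockwise. At time $t_{in}+M$ the phase $\beta$ is constant on $X_1$ up to $O(1)$.

Finally, (5.2) gives $|\mathcal B(U/w,P/w)-\mathcal B(g_2,P_3)|\le3\delta$ on $X_1$. On $F_2^\pm$, condition (b) and (5.1) give $\mp(\mathcal B(g_2,P/w)-\mathcal B(g_2,P_3))\ge50\delta$. Since $\mathcal B$ is uniformly continuous and increasing in $U$, there is $\vartheta>0$, independent of $M$ and $w$, such that
$$\pm(U/w'-1)\ge\vartheta\quad\text{on }F_2^\pm\cap X_1 .\tag{5.3}$$

**Step 2: the shear along the major axis.** On $X_1$ the action $U$ is constant up to $o(w)$ from $t_1$ to $t_2+M$. Put
$$\Gamma=\int_{t_{out}}^{t_{in}+M}\frac{e^2}4\,dt\asymp M,\qquad\hat n=\frac{n(t_{in}+M)-n_*}{w'}-\Gamma .$$
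Since $n=\alpha+\beta$, Lemma 5.1 and (c) give $\hat n=\Gamma\,(U/w'-1)+O(1)$, where the $O(1)$ term is bounded independently of $M$.

Let $X_2\subset X_1$ be defined by
$$\mathcal A(1,P_3)-\mathcal A(1,P_2)\le\hat n\le\mathcal A(1,P_3)-\mathcal A(1,P_4).\tag{5.4}$$
Its new face $F_2^+$ is given by equality on the left, and its new face $F_2^-$ by equality on the right. For large $M$, (5.3) shows that on the two old faces $\hat n$ lies on opposite sides of the interval (5.4). So $X_2$ is essential by Lemma 5.2(i). On $X_2$ we have $U/w'=1+O(1/M)$.

**Step 3: capture and release at the rectangle.** Shift time by $M$. A trajectory of $X_2$ is axial from $t_{in}$ until its release, and is then free until after $t_-$. Let $(U_0,P)$ be its actions at $t_2$, and put
$$\hat\alpha=\hat n+\mathcal A(U_0/w',P/w')-\mathcal A(1,P_3).$$
The action $P$ is constant up to $o(w)$ on $[t_2,t_1]$.

On $\mathcal J$ both $\sigma$ and $\sigma_R$ lie within $O(\Delta)$ of $\sigma_0$, so $\rho=\frac14+O(\Delta)$. On a rectangular segment $\alpha$ is constant up to $o(w)$. Lemma 5.1 therefore gives
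$$\psi(t)/w'=\text{const}+\hat\alpha+O(\Delta|\mathcal J|)+o(1)\tag{5.5}$$
for $t\in\mathcal J$, and also for $t$ in any rectangular segment that meets $\mathcal J$. The constant is the same for the whole family. The error is less than $\delta/10$, because $|\mathcal J|\to0$ as $\Delta\to0$.

On the two first faces of $X_2$ we have $P/w'=P_1+O(1/M)$ and $P/w'=P_5+O(1/M)$. By (5.1) and (5.4), for large $M$ we have $\hat\alpha>\delta$ on the former and $\hat\alpha<-\delta$ on the latter. Let
$$X_3=\{\,|\hat\alpha|\le\delta,\ \ g_1\le U(t_1)/w'\le g_3\,\}\subset X_2,$$
with first faces as in (a). To prove that $X_3$ is essential, take a continuum $\mathcal C\subset X_2$ on which $\hat\alpha$ has range $[-\delta,\delta]$. We must show that $U(t_1)/w'$ takes on $\mathcal C$ a value below $g_1$ and a value above $g_3$. We use the following observation.

$(**)$ No fixed time interval on which $\dot e\ne0$ can lie, for all trajectories of $\mathcal C$, in a rectangular segment meeting $\mathcal J$.

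Otherwise Lemma 4.2 and connectedness would keep $\psi$, at the middle of that interval, within $1/4$ of a single integer on all of $\mathcal C$. This contradicts (5.5).

Suppose that $U(t_1)\ge g_1w'$ on all of $\mathcal C$. Then $\sigma(t_1)\ge\min\Sigma$. By Proposition 4.1, each trajectory has a rectangular segment which begins before $t_+$ and lasts at least until $\sigma_R=\min\Sigma-o(1)$. This contradicts $(**)$. So a value below $g_1$ is taken.

Suppose now that $U(t_1)\le g_3w'$ on all of $\mathcal C$. Then $\sigma(t_1)\le\max\Sigma<\sigma_R(t_1)$, so $\eta(t_1)\ge c$. Also $\eta(t_-)>0$. Since $t_1-t_-<\tau_0$, Lemma 4.3 shows that none of the paths $(\psi(t),\eta(t))$, $t_-\le t\le t_1$, meets $\mathbb Z\times\{0\}$.

Close each path by a segment in the half-plane $\eta>0$. Its winding number about any given point of $\mathbb Z\times\{0\}$ is then constant on $\mathcal C$. A path can have $\eta\le0$ only at times where (5.5) applies. So the paths with $\hat\alpha=\delta$ and $\hat\alpha=-\delta$ can wind only around disjoint sets of points. Hence all the winding numbers vanish.

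On the other hand, choose $t'\in(t_-,0)$ with $\sigma_R(t')=\sigma_0+\Delta$. Every trajectory of $\mathcal C$ begins a rectangular segment before $t'$. By $(**)$, one of them ends that segment before $t'/2$. This trajectory is then free, with $\sigma\ge\sigma_R(t'/2)-o(1)$ and $\eta<0$, until its next rectangular segment, after which $\eta>0$.

During that free segment $\psi$ decreases by an amount of order $w$, by Lemma 5.1. During each of the two rectangular segments it changes only by $o(w)$. So this path winds once around some point of $\mathbb Z\times\{0\}$, which is a contradiction. Thus a value above $g_3$ is taken, and $X_3$ is essential.

It remains to check that $X_3$ is admissible of size $w'$. Condition (a) holds by definition.

For large $M$, the inequality $|\hat\alpha|\le\delta$ gives $|\hat n+\mathcal A(1,P/w')-\mathcal A(1,P_3)|\le2\delta$. By (5.1) and (5.4), $P/w'$ lies within $\Delta/50$ of $[P_4,P_2]$. It is within $\Delta/50$ of $P_2$ on $F_2^+$, and within $\Delta/50$ of $P_4$ on $F_2^-$. Passing from time $t_2$ to $t_1$ adds only $o(1)$. This proves (b).

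The bound on $n$ in (c) follows from (5.4), since there are $O(w')$ collisions in $[t_{in},t_1]$. A trajectory of $X_3$ is rectangular from $t_+$ until $\sigma_R$ reaches its final level $\sigma(t_1)$, and is free afterwards. By Lemma 5.1, with $U=U(t_1)$,
$$\beta(t_1)-\beta(t_{in})=\int_{t_{in}}^0H_P(U_0,P,s)\,ds+\int_0^{t_1}H_P(U,P,s)\,ds+O(\Delta|\mathcal J|w')+o(w).$$
Here $U_0/w'=1+O(1/M)$, and $\beta(t_{in})$ is constant on the family up to $O(1)$. So the second inequality in (c) holds when $\Delta$ is small and $M$ is large. ∎

*Proof of Theorem 1.1.* Take a large $w$. For each $(U/w,P/w)\in[g_1,g_3]\times[P_5,P_1]$, start a counterclockwise trajectory with these actions from a collision at time $t_1$. Choose its lifted collision angle so that $\beta=w\mathcal B_{t_1}(U/w,P/w)$. These trajectories form a square, which is admissible of size $w$.

Proposition 5.3 gives a nested sequence of non-empty compact subfamilies. A trajectory in their intersection satisfies $U(t_1+iM)\ge g_2^{\,i}w$ for all $i\ge0$, where $g_2>1$. By Lemma 3.1 its speed changes by a bounded factor between these times. Hence $\mathcal E(t)\ge c\exp(ct)$. ∎

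## Appendix A. Computations with elliptic functions

We use standard formulas from [4]. Jacobi functions and $Z$ written without an argument are evaluated at $u$.

**Proof of Lemma 2.1.** Let $\kappa>0$. From (2.3),
$$\operatorname{cs}^2=\frac\kappa{\zeta-\kappa},\qquad\frac{\operatorname{dn}}{\operatorname{cn}}=k\sqrt{1+\zeta}.$$
The horizontal chord from $z=-u$ to $z=u$ has length $2\sqrt{1+\zeta}\operatorname{sn}$. So (2.4) gives
$$\bar\ell=\frac2k(\operatorname{dn}\operatorname{sc}-Z).\tag{A.1}$$

For $u=F(\phi,k)$ and fixed $\phi$, the standard formulas for the derivatives of $F$ and $K$ give
$$K\frac{\partial}{\partial(k^2)}\frac uK=\frac Z{2k^2k'^2}-\frac{\operatorname{sn}\operatorname{cn}}{2k'^2\operatorname{dn}},\qquad\text{while}\quad\frac{\partial u}{\partial\phi}=\frac1{\operatorname{dn}} .\tag{A.2}$$
With $k^2=1/(1+\kappa)$ and $\cos^2\phi=\kappa/\zeta$, we obtain
$$\partial_\kappa\rho=-\frac{Z+\operatorname{cs}\operatorname{dn}}{4K\kappa}<0,\qquad\partial_\zeta\rho=\frac{\chi\operatorname{cs}^2}{4Kk\kappa}.\tag{A.3}$$
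Therefore
$$2\chi\,\partial_\kappa\rho\;p^2(z)+\partial_\zeta\rho\;\bar\ell=-\frac\chi{2K\kappa k^2}\,\mathcal T(z),\qquad\mathcal T(z)=(Z+\operatorname{cs}\operatorname{dn})\operatorname{dn}^2z+Z\operatorname{cs}^2-\operatorname{cs}\operatorname{dn}.$$

Put $f(z)=\operatorname{cs}^2+\operatorname{dn}^2z=(1-k^2\operatorname{sn}^2\operatorname{sn}^2z)/\operatorname{sn}^2$. The addition theorem for $Z$ reads
$$Z(z+u)-Z(z-u)=2Z-\frac{2k^2\operatorname{sn}\operatorname{cn}\operatorname{dn}\,\operatorname{sn}^2z}{1-k^2\operatorname{sn}^2\operatorname{sn}^2z}.$$
Multiplying by $f(z)$ gives
$$2\mathcal T(z)=f(z)\,\big[Z(z+u)-Z(z-u)\big].$$
Since $Z$ vanishes on $K\mathbb Z$, this proves (2.6).

Now sum by parts. With $s=z+u$ and $\Psi_0(z)=f(z)Z(z-u)$,
$$2\mathcal T(z)=\big[\operatorname{dn}^2(s-u)-\operatorname{dn}^2(s+u)\big]Z(s)+\Psi_0(z+2u)-\Psi_0(z).$$
The addition theorem for $\operatorname{sn}$ gives
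$$\operatorname{dn}^2(s-u)-\operatorname{dn}^2(s+u)=\frac{4k^2\operatorname{sn}\operatorname{cn}\operatorname{dn}\;\operatorname{sn}s\operatorname{cn}s\operatorname{dn}s}{(1-k^2\operatorname{sn}^2\operatorname{sn}^2s)^2}.$$
The differences $p^2(z+2u)-p^2(z)$ and $\ell(z)-\bar\ell$ are also coboundaries, the latter by (2.4). This proves (2.5), with
$$\Psi=2\chi\,\partial_\kappa\rho\;p^2+\frac{\partial_\zeta\rho}kZ(z)-\frac{\chi}{4K\kappa k^2}\Psi_0 .$$

The function $G$ is even and $2K$-periodic, so it suffices to bound it on $[0,K]$. There $Z$ is concave, vanishes at both ends, and equals $(1-k')/2$ at $K/2$. Hence $Z(s)\ge(1-k')\|s/K\|$. Since $\operatorname{am}'=\operatorname{dn}\ge k'$, we also have $\operatorname{sn}s\operatorname{cn}s\operatorname{dn}s\ge ck'^2\|s/K\|$. These two bounds give the stated lower bound for $G$.

For $\kappa<0$, apply (A.2) with $k^2=1+\kappa$ and $\tan^2\phi=\zeta/k'^2$. The terms containing $\operatorname{sn}\operatorname{cn}/\operatorname{dn}$ cancel, and
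$$\partial_\kappa\rho=\frac Z{4Kk^2k'^2}>0,\qquad\partial_\zeta\rho=\frac1{4K\sqrt{\zeta(1+\zeta)(\zeta-\kappa)}}\ge cd .\qquad∎$$

**Proof of Lemma 2.3.** Fix $\zeta$ and $U$, and use $\rho\in(\frac14,\frac12)$ as the variable. Then $P$ increases with $\rho$, with non-zero derivative. Primes on $\bar\ell$ and $I_2$ denote $d/d\rho$. We have $\bar\ell\,'=I_2$ and $I_2'<0$.

Put $m_U=I_1+I_2/2$ and $m_P=I_1+I_2/4$. Then $V=U/m_U$ and $dm_U/d\rho=(\frac12-\rho)I_2'$. From (2.7),
$$\frac{d\ln H_U}{d\rho}=\frac{m_P}{(\rho-\frac14)\bar\ell}+\frac{(\frac12-\rho)|I_2'|}{m_U}>0,\qquad\frac{d\ln H_P}{d\rho}=-\frac{m_U}{(\frac12-\rho)\bar\ell}+\frac{(\frac12-\rho)|I_2'|}{m_U}.$$
The first inequality is $H_{UP}>0$. For $H_{PP}<0$ we need $(\frac12-\rho)^2\bar\ell\,|I_2'|<m_U^2$.

Since $m_U$ decreases with $\rho$, we have $m_U^2\ge4(1+\zeta)$. Using $\partial_\kappa I_2=2Kk$, (A.1), (A.3) and $Z\ge0$, we get
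$$\bar\ell\,|I_2'|\le16K^2\kappa\operatorname{sc}^2=16K^2(\zeta-\kappa).$$
Let $v=K-u$. Then $\frac12-\rho=v/2K$ and $\zeta-\kappa=(1+\zeta)\operatorname{cn}^2v$. So
$$(\tfrac12-\rho)^2\bar\ell\,|I_2'|\le4(1+\zeta)\,(v\operatorname{cn}v)^2 .$$
Finally, $\operatorname{am}'\ge\cos\operatorname{am}$ on $[0,K]$ implies $\operatorname{cn}v\le1/\cosh v$, and $v<\cosh v$. ∎

## Appendix B. Proof of Lemma 5.2

(i) Let $f_1',f_2'$ be continuous functions on $X'$ with the required signs on its faces. By Tietze's theorem, $f_2'$ extends to a continuous function $f_2$ on $X$ with $\pm f_2>0$ on $F_2^\pm$. Let $Y=\{f_2=0\}$.

Suppose that no continuum in $Y$ meets both $F_1^-$ and $F_1^+$. Then $Y$ is a union of disjoint compact sets $Y^-$ and $Y^+$ with $Y^\pm\cap F_1^\mp=\emptyset$ [15, §47]. A continuous function $f_1$ equal to $\pm1$ on $Y^\pm\cup F_1^\pm$ has no common zero with $f_2$. This is impossible, since $X$ is essential.

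So $Y$ contains a continuum meeting both $F_1^\pm$. By hypothesis, this contains a continuum in $X'$ meeting both $\tilde F_1^\pm$. On the latter $f_2'$ vanishes identically and $f_1'$ changes sign. Hence $f_1'$ and $f_2'$ have a common zero.

(ii) If neither set were essential, the two pairs of functions without common zeros would combine into such a pair on $X$. ∎

## References

[1] V. I. Arnold, Applicability conditions and an error bound for the averaging method for systems in the process of evolution through a resonance, *Dokl. Akad. Nauk SSSR* 161 (1965), 9–12.

[2] M. V. Berry and G. Klein, Newtonian trajectories and quantum waves in expanding force fields, *J. Phys. A* 17 (1984), 1805–1815.

[3] S. Bolotin and D. Treschev, Unbounded growth of energy in nonautonomous Hamiltonian systems, *Nonlinearity* 12 (1999), 365–388.

[4] P. F. Byrd and M. D. Friedman, *Handbook of Elliptic Integrals for Engineers and Scientists*, Springer, 1971.

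[5] S.-J. Chang and R. Friedberg, Elliptical billiards and Poncelet's theorem, *J. Math. Phys.* 29 (1988), 1537–1550.

[6] P. Zgliczyński and M. Gidea, Covering relations for multidimensional dynamical systems, *J. Differential Equations* 202 (2004), 32–58.

[7] C. P. Dettmann, V. Fain and D. Turaev, Splitting of separatrices, scattering maps, and energy growth for a billiard inside a time-dependent symmetric domain close to an ellipse, *Nonlinearity* 31 (2018), 667–700.

[8] R. Engelking, *Dimension Theory*, North-Holland, 1978.

[9] E. Fermi, On the origin of the cosmic radiation, *Phys. Rev.* 75 (1949), 1169–1174.

[10] V. Gelfreich, V. Rom-Kedar and D. Turaev, Fermi acceleration and adiabatic invariants for non-autonomous billiards, *Chaos* 22 (2012), 033116.

[11] V. Gelfreich and D. Turaev, Fermi acceleration in non-autonomous billiards, *J. Phys. A* 41 (2008), 212003.

[12] A. P. Itin and A. I. Neishtadt, Resonant phenomena in slowly perturbed elliptic billiards, *Regul. Chaotic Dyn.* 8 (2003), 59–66.

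[13] S. Oliffson Kamphorst and S. Pinto de Carvalho, Bounded gain of energy on the breathing circle billiard, *Nonlinearity* 12 (1999), 1363–1371.

[14] J. Koiller, R. Markarian, S. Oliffson Kamphorst and S. Pinto de Carvalho, Static and time-dependent perturbations of the classical elliptical billiard, *J. Stat. Phys.* 83 (1996), 127–143.

[15] K. Kuratowski, *Topology*, vol. II, Academic Press, 1968.

[16] F. Lenz, F. K. Diakonos and P. Schmelcher, Tunable Fermi acceleration in the driven elliptical billiard, *Phys. Rev. Lett.* 100 (2008), 014103.

[17] F. Lenz, C. Petri, F. R. N. Koch, F. K. Diakonos and P. Schmelcher, Evolutionary phase space in driven elliptical billiards, *New J. Phys.* 11 (2009), 083035.

[18] A. Loskutov, A. B. Ryabov and L. G. Akinshin, Properties of some chaotic billiards with time-dependent boundaries, *J. Phys. A* 33 (2000), 7973–7986.

[19] A. I. Neishtadt, Averaging, passage through resonances, and capture into resonance in two-frequency systems, *Russian Math. Surveys* 69 (2014), 771–843.

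[20] M. Pireddu and F. Zanolin, Cutting surfaces and applications to periodic points and chaotic-like dynamics, *Topol. Methods Nonlinear Anal.* 30 (2007), 279–319.

[21] L. D. Pustyl'nikov, On Ulam's problem, *Theoret. Math. Phys.* 57 (1983), 1035–1038.
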